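# The exact reduction principle for wavelet scalograms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clausel, Roueff and Taqqu proved that the wavelet scalogram of a function $G$ of a long-memory Gaussian sequence behaves like that of the first Hermite term of $G$, provided the scale is large enough and the Hermite coefficients decay very fast. We replace the decay condition by $G\in L^4$ and obtain a necessary and sufficient condition, including at the boundary values of the memory parameter. This answers their question on the sharpness of the critical exponent: it is sharp unless an explicit constant vanishes, and otherwise it can fail to be. Below four moments a second threshold appears, and we show that it is sharp too. Finally, the wavelet estimator of the memory parameter obeys the reduction principle for every $G\in L^2$ under the bias condition alone.

## 1. Setting and previous results

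Let $(X_t)_{t\in\mathbb Z}$ be a stationary standard Gaussian sequence with covariance
$$\rho(t)=\int_{-\pi}^{\pi}e^{it\lambda}f(\lambda)\,d\lambda,\qquad f(\lambda)=|1-e^{-i\lambda}|^{-2d}f^*(\lambda),\qquad 0<d<\tfrac12 .$$
Here $f^*$ is bounded, and is continuous and positive at $0$. Put
$$D=1-2d,\qquad m_*=\lfloor 1/D\rfloor,\qquad \Lambda_q(x)=\sum_{1\le k\le x}k^{-qD}.$$
Thus $\Lambda_q(x)$ has order $x^{1-qD}$, $\log x$ or $1$ according as $qD<1$, $qD=1$ or $qD>1$.

For functions on $\mathbb R$, $L^p$ refers to the standard Gaussian measure. Let $G=\sum_{q\ge1}c_qH_q/q!\in L^2$ have Hermite rank $q_0<1/D$. Put $G_0=c_{q_0}H_{q_0}/q_0!$ and assume $G\ne G_0$. Define
$$q_1=\min\{q>q_0:c_q\ne0\},\qquad \ell=\inf\{q:c_qc_{q+1}\ne0\}\le\infty .$$

As in [CRT], let $\Delta^KY=G(X)$ and $W_{j,k}=\sum_th_j(\gamma_jk-t)Y_t$. The real filter $h_j$ is supported in $[-A\gamma_j,A\gamma_j]$, with $A\ge1$, and satisfies
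$$|\hat h_j(\lambda)|\le C\gamma_j^{1/2}|\gamma_j\lambda|^M(1+\gamma_j|\lambda|)^{-\alpha-M}\quad(|\lambda|\le\pi),$$
where $\alpha>1$ and $M>K$. Also, $\gamma_j^{-1/2}|\hat h_j(\lambda/\gamma_j)|$ converges to a continuous function that is not identically zero. Vector filters are treated coordinate by coordinate.

The integers $\gamma=\gamma_j$ and $n=n_j$ tend to infinity, and $N=n\gamma$. We write $x\ll y$ for $x=o(y)$.

Since $M>K$, we have $h_j=\Delta^Kh_j^{(K)}$ for a finitely supported $h_j^{(K)}$. The weights $w(t)=\gamma^{1/2-K}h_j^{(K)}(-t)$ are supported in $B=\mathbb Z\cap[-A\gamma,A\gamma]$ and satisfy
$$\sum_tw(t)=0,\qquad \frac{|\hat w(\lambda/\gamma)|}{\gamma}\le \frac{C}{(1+|\lambda|)^{\alpha}}\ \ (|\lambda|\le\pi\gamma),\qquad \frac{|\hat w(\lambda/\gamma)|}{\gamma}\to\phi(\lambda)\ \ (\lambda\neq0),\tag{1}$$
with $\int\phi^2>0$. In particular $|w|\le C$. These are the only properties of the filters that we use.

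Let $\theta$ be the shift $X_t\mapsto X_{t+1}$, and set
$$V(G)=\sum_tw(t)G(X_t),\qquad T(G)=\sum_{k=0}^{n-1}\theta^{\gamma k}\big(V(G)^2-EV(G)^2\big).$$
Then $T(G)$ is $n\gamma^{1-2K}$ times the centred scalogram $n^{-1}\sum_{k<n}(W_{j,k}^2-EW_{j,k}^2)$. Put
$$u=\begin{cases}n^{1/2},&q_0=1,\\ n^{D},&q_0\ge2,\end{cases}\qquad a=\frac{n\gamma^{2-q_0D}}{u}.$$
By [CRTT14], $T(G_0)/a$ has a Gaussian limit if $q_0=1$ and $\gamma$ is even, and a Rosenblatt limit if $q_0\ge2$. The *reduction principle* is the statement
$$\big(T(G)-T(G_0)\big)/a\to0\quad\text{in probability.}\tag{RP}$$

**The best previous result.** Theorems 3.2 and 7.2 of [CRT] give (RP) under three hypotheses:

1. $c_q=O((q!)^de^{-\lambda q})$ for every $\lambda>0$;
2. $1/D\notin\mathbb N$;
3. $n\ll\gamma^{\nu_c}$.

For $q_0\ge2$, their exponent is $\nu_c=2\min(\ell,1/D)-2q_0+1$ if $\ell<\infty$, and $\nu_c=\infty$ otherwise. For $q_0=1$, put
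$$\nu_{m,q}=\frac{2\min(qD,1)+(m-2)D}{(1-mD)_+}\in(0,\infty].$$
Then $\nu_c$ is the minimum of $\nu_{2,q_1-1}$ and of the $\nu_{m,q}$ for which $q<q+m$ are successive indices of nonzero coefficients. The pairs with $m\ge2$ and $q\ge q_1$ are redundant, because $\nu_{m,q}$ is nondecreasing in both indices.

Hypothesis 1 forces $G$ to be smooth and to lie in every $L^s$, $s<\infty$. It excludes signs, indicators, absolute values and heavy-tailed marginals. Sharpness of $\nu_c$ was proved for two classes of such $G$ in [CRTT13]. The case $q_0\ge2$, $1/D\le\ell+1<\infty$ is posed as an open question in [CRT, §5.3].

I know of no later improvement for the scalogram. The closest work concerns block sums, where there is no vanishing moment. Zhang, Lahiri and Nordman [ZLN] compute the asymptotic variance of block variance estimators. They assume $\rho(t)\sim ct^{-D}$ and Taqqu's expansion condition $G\in\overline{\mathcal G}_4(1)$, and the constant $\kappa_1$ below already appears in their formula. Alonso-Martin [AM] proves a continuous-time non-central limit theorem for finite chaos expansions.

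## 2. Results

For a centred Gaussian variable $Z$ of variance $\tau^2$, write $Z^{\diamond m}=\tau^mH_m(Z/\tau)$. Define
$$\bar X=\frac1\gamma\sum_{t=0}^{\gamma-1}X_t,\qquad \mathcal H_m=\sum_{k=0}^{n-1}\theta^{\gamma k}\bar X^{\diamond m},\qquad \varepsilon=\frac{\Lambda_{q_1}(\gamma)}{\Lambda_{q_0}(\gamma)}\to0 .$$
The $\mathcal H_m$ are orthogonal. We show in Section 4 that
$$\|\mathcal H_m\|_2^2\asymp\gamma^{-mD}\,n\Lambda_m(n).\tag{2}$$
For $G\in L^p$ with $p>2$, define
$$b_m=\frac{d^m}{dx^m}\Big|_{x=0}E\big[V(G(\cdot+x))^2-V(G_0(\cdot+x))^2\big].$$
These numbers describe how the wavelet variance responds to a shift in the level of $X$.

**Theorem 1 (expansion in all regimes).** *Let $G\in L^p$, $2<p\le4$. With no relation imposed between $n$ and $\gamma$,*
$$T(G)=T(G_0)+\sum_{m=1}^{m_*}\frac{b_m}{m!}\mathcal H_m+\mathcal E_1+\mathcal E_2,$$
*where $\|\mathcal E_1\|_2\le C\sqrt{\varepsilon n}\,\gamma^{2-q_0D}=o(a)$. If $p=4$ then $\mathcal E_2=0$. If $p<4$ then $\|\mathcal E_2\|_1=o(N^{2/p})$.*

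The explicit growth condition is the following.

**Condition (C).**

- If $q_0\ge2$: either $\ell=\infty$, or $n^D\Lambda_\ell(\gamma)^2\ll\gamma^{2-(2q_0-1)D}$.
- If $q_0=1$: $\Lambda_m(n)\Lambda_q(\gamma)^2\ll\gamma^{2+(m-2)D}$ for $(m,q)=(q_1-1,1)$, for $(2,q_1-1)$, and, when $\ell<\infty$, for $(1,\ell)$.

When $1/D\notin\mathbb N$, (C) is exactly $n\ll\gamma^{\nu_c}$.

Let $c_q(x)=E[G(X_0+x)H_q(X_0)]$. For $G\in L^p$ with $p>2$, put
$$\kappa_m=\frac{d^m}{dx^m}\Big|_{x=0}\ \sum_{q>m_*}\frac{c_q(x)^2}{q!}\sum_{t\in\mathbb Z}\rho(t)^q .$$
These derivatives exist by Section 7. Call $G$ *degenerate* if either

- $m_*<\ell<\infty$ and $\kappa_1=0$, or
- $q_0=1$, $2\le m_*<q_1-1$ and $\kappa_2=0$.

**Theorem 2 (exact reduction principle).** *Let $G\in L^p$, $2\le p\le4$, and suppose that $N^{2/p}=O(a)$. This is automatic when $p=4$.*

*(a) If $p>2$, then (RP) holds if and only if*
$$|b_m|\,\gamma^{-mD/2}\sqrt{n\Lambda_m(n)}\ll a\qquad(1\le m\le m_*).\tag{3}$$
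*When $T(G_0)/a$ converges in law, these are also equivalent to the convergence of $T(G)/a$ to the same law.*

*(b) For every $p\in[2,4]$, (C) implies (RP).*

*(c) If $p>2$ and $G$ is not degenerate, then (RP) implies (C).*

*(d) If $p=4$, $q_0\ge2$ and $G$ is degenerate, then (RP) holds along some sequence $n\gg\gamma^{\nu_c}$. When $f^*$ is constant and $d>1/4$, there is a polynomial $G$ with $\nu_c=2/D-3$ for which (RP) holds whenever $n\ll\gamma^{4/D-3}$.*

Part (b) with $p=4$ contains the main theorem of [CRT]. With $p=2$ it gives a large-scale reduction principle for every square-integrable $G$. For $p=2$ we prove sufficiency only.

Parts (c) and (d) settle the open question. Moreover, suppose that $G\in L^4$ is nondegenerate, $q_0\ge2$, $\ell<\infty$, and the inequality in (C) is reversed to $\gg$. The proof shows that $b_1\mathcal H_1$ then dominates in Theorem 1, so $T(G)/(b_1\|\mathcal H_1\|_2)\to\mathcal N(0,1)$ in law.

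Condition (C) also gives the exact logarithmic corrections. For $d=3/8$ and $G=H_2+H_4+H_5$, we have $\nu_c=5$, and (RP) holds if and only if $n\ll\gamma^5(\log\gamma)^{-8}$. So the correction $(\log\gamma)^{-4}$, stated without proof in [CRT, Remark 3.2], is not sufficient in general.

**Theorem 3 (the heavy-tail threshold is sharp).** *Suppose that $P(|G(X_0)|>x)\asymp x^{-p}$ as $x\to\infty$, with $2<p<4$, and that (C) holds. Then (RP) holds if and only if $N^{2/p}\ll a$.*

For example, let $d<1/4$ and let $G$ be the odd increasing map that gives a Student $t_p$ marginal. Then $\nu_c=\infty$, yet (RP) fails when $n$ grows fast enough. Hence, if hypothesis 3 is the only growth condition, $4$ is the smallest moment exponent that can replace hypothesis 1.

For the last theorem, $N$ is the sample size, $\gamma_j=2^j$ and $n_j=N2^{-j}+O(1)$. The estimator of [CRT] is
$$\hat d=\sum_{i=0}^{i_0}\alpha_i\log\Big(\frac1{n_{j+i}}\sum_{k<n_{j+i}}W_{j+i,k}^2\Big),$$
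with fixed weights satisfying $\sum\alpha_i=0$. Let $\tilde d$ be the same statistic with $G_0$ in place of $G$.

**Theorem 4 (the estimator needs no critical exponent).** *Let $G\in L^2$, $j\to\infty$ and $N2^{-j}\to\infty$. If $u\varepsilon\to0$, then $u(\hat d-\tilde d)\to0$ in probability.*

The test of [CRT, Theorem 6.2] assumes hypothesis 2 and the bias condition $u\gamma^{-\zeta}\to0$, where $\zeta\le\min(q_1D,1)-q_0D$. These imply $u\varepsilon\to0$. So $\hat d$ keeps its limit law, and the test keeps its asymptotic level, when hypotheses 1 and 3 are both deleted. For instance, if $c_1c_2\ne0$ and $D<1/2$, then $\nu_c=D/(1-D)$, while Theorem 4 covers the larger range $n\ll\gamma^{2D}$. Related results for the local Whittle estimator are in [DGH].

**Method.** We regard $V(G)^2$ as a single function of a block of $X$ and prove an inequality for such functions that is uniform in the block length. Three known ideas enter:

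- controlling Gaussian functionals through correlations between blocks [Ar, BT];
- expanding in derivatives of a shifted mean [HH];
- separating close from distant indices in moment bounds [Ta].

## 3. Preliminaries

Constants $c,C>0$ never depend on $n$ or $\gamma$. Let $J_m$ be the projection on the $m$-th Wiener chaos. We use three standard forms of hypercontractivity [Ja, Chapters 5 and 6].

**(H1)** On polynomials of bounded degree in $X$, all $L^s$ norms with $s<\infty$ are equivalent. By the Paley–Zygmund inequality, a tight sequence of such polynomials is bounded in every $L^s$. Likewise, convergence to $0$ in probability implies convergence in $L^2$. By duality, $\|J_mF\|_2\le C_{m,r}\|F\|_r$ for $r>1$.

**(H2)** The operator $M_\vartheta:H_q\mapsto\vartheta^qH_q$ is a contraction from $L^2$ to $L^s$, $s\ge2$, when $\vartheta^2(s-1)\le1$.

**(H3)** $E|\Phi(X_0)\Psi(X_t)|\le\|\Phi\|_{1+|\rho(t)|}\|\Psi\|_{1+|\rho(t)|}$.

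Since $(m_*+1)D>1$, the function $f^{1+1/m_*}$ is integrable. The Hausdorff–Young inequality gives
$$\sum_t|\rho(t)|^{m_*+1}<\infty.\tag{4}$$

**A reference covariance.** Let
$$\rho_D(t)=(1+|t|)^{-D}=\frac1{\Gamma(D)}\int_0^\infty e^{-|t|x}e^{-x}x^{D-1}dx.$$
The spectral density of $e^{-|t|x}$ has order $x/(x^2+\lambda^2)$ for $x\le1$, and order $1$ for $x\ge1$. Hence $\rho_D$ has a spectral density $f_D\asymp|\lambda|^{D-1}$ on $[-\pi,\pi]$. Therefore
$$f\le Cf_D,\qquad f_D\le C(f+1).$$

For finitely supported $g,g':\mathbb Z^m\to\mathbb R$, put
$$\langle g,g'\rangle_X=\sum_{\mathbf s,\mathbf t}g(\mathbf s)g'(\mathbf t)\prod_{i=1}^m\rho(s_i-t_i).$$
Define $\langle g,g'\rangle_D$ in the same way using $\rho_D$. Inequalities between nonnegative quadratic forms pass to tensor powers, so
$$\|g\|_X\le C^m\|g\|_D.\tag{5}$$
The reverse inequality can fail, because $f$ may vanish on an interval. The next lemma restores it on sparse sets.

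**Lemma 5.** *There is an integer $L_1$ with the following property. Call $U\subset\mathbb Z$ thin if it meets at most three residue classes modulo $L_1$. For $g$ supported in a thin set $U$, we have $\|g\|_X^2\ge c\sum_t g(t)^2$. Consequently,*
$$\|g\|_D\le C^m\|g\|_X\qquad\text{for $g$ supported in }U^m.\tag{6}$$

*Proof.* Choose $L_1\ge6$ such that $f\ge c$ on $(0,6\pi/L_1)$. Write $g=g_1+g_2+g_3$, with the $g_i$ supported in distinct classes $r_i$. Then
$$\hat g_i(\lambda+2\pi k/L_1)=\zeta_i^k\hat g_i(\lambda),\qquad \zeta_i=\exp(-2\pi\sqrt{-1}\,r_i/L_1).$$
The $\zeta_i$ are distinct and there are finitely many choices for them. Invertibility of the Vandermonde matrix gives
$$\sum_{k=0}^2|\hat g(\lambda+2\pi k/L_1)|^2\ge c\sum_i|\hat g_i(\lambda)|^2.$$
Integrate over $(0,2\pi/L_1)$, which is a period of each $|\hat g_i|$. This proves the first claim. The second follows from $f_D\le C(f+1)$ by taking tensor powers. ∎

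Every set of at most three points is thin. In particular, $\rho_*:=\sup_{t\ne0}|\rho(t)|<1$.

**Level derivatives.** Let $F\in L^r(\Omega)$, $r>1$, be a function of $(X_t)_{t\in U}$ with $U$ finite. Define
$$\mu_m(F)=\frac{d^m}{dx^m}\Big|_{x=0}EF(X+x),$$
where $x$ is added to every coordinate. The functional $\mu_m$ is linear and shift invariant, and $\mu_0(F)=EF$.

Let $Z$ be the element of the span of $(X_t)_{t\in U}$ with $EZX_t=1$ for all $t\in U$. The Cameron–Martin formula shows that the derivative exists and equals $E[FZ^{\diamond m}]$. Now $J_mF$ is a sum of Wick products,
$$J_mF=I_m(g):=\sum_{\mathbf t}g(\mathbf t):\!X_{t_1}\cdots X_{t_m}\!:\,,$$
with $g$ symmetric and supported in $U^m$. Hence
$$\|J_mF\|_2^2=m!\,\|g\|_X^2,\qquad \mu_m(F)=m!\sum_{\mathbf t} g(\mathbf t).\tag{7}$$

## 4. An inequality for functions of a block

For a function $F$ of $(X_t)_{t\in B}$, let
$$[F]_r=\inf\sum_i\|F_i\|_r,$$
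the infimum being over finite decompositions $F=\sum F_i$ in which each $F_i$ depends on a thin subset of $B$. Put
$$\Pi_\gamma F=F-\sum_{m=0}^{m_*}\frac{\mu_m(F)}{m!}\bar X^{\diamond m}.$$
By (7), $\mu_m(\Pi_\gamma F)=0$ for $0\le m\le m_*$.

**Proposition 6.** *Let $1<r\le2$. The following hold uniformly in $\gamma\ge1$, $n\ge1$, $F$ and real weights $z_0,\dots,z_{n-1}$.*

*(i) $|\mu_m(F)|\le C\gamma^{mD/2}[F]_r$ for $m\le m_*$.*

*(ii) $\big\|\sum_kz_k\theta^{\gamma k}\Pi_\gamma F\big\|_2\le C\big(\sum_k z_k^2\big)^{1/2}[F]_2$.*

*(iii) If all $|z_k|\le1$, then $\big\|\sum_kz_k\theta^{\gamma k}\Pi_\gamma F\big\|_1\le Cn^{1/r}[F]_r$.*

*Proof.* By linearity, we may assume that $F$ depends on one thin set $U\subset B$ and prove the bounds with $\|F\|_r$ in place of $[F]_r$.

*Step 1: polynomial moments.* We claim that for $g$ supported in $B$ and $i\ge0$,
$$\Big|\sum_tg(t)(t/\gamma)^i\Big|\le C(2A)^i\gamma^{D/2}\|g\|_D.\tag{8}$$
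Extend $x^i$ from $[-A,A]$ to a function $\chi$ supported in $[-A-1,A+1]$, with supremum norm and Lipschitz constant at most $(2A)^i$. Let $y(t)=\chi(t/\gamma)$. Since $|\lambda|^{1-D}\le\gamma^{D-1}(1+\gamma^2\lambda^2)$,
$$\int_{-\pi}^\pi\frac{|\hat y|^2}{f_D}\le C\gamma^{D-1}\sum_t\Big(y(t)^2+\gamma^2\big(y(t+1)-y(t)\big)^2\Big)\le C(2A)^{2i}\gamma^D.$$
Parseval's identity and Cauchy–Schwarz give (8).

The case $i=0$, in its $m$-th tensor power, gives
$$\Big|\sum g\Big|\le C^m\gamma^{mD/2}\|g\|_D\qquad\text{for $g$ supported in }B^m.\tag{9}$$
Together with (6), (7) and (H1), this proves (i).

*Step 2: distant blocks.* For $k\ge8A$ and $s,t\in B$,
$$\rho_D(\gamma k+t-s)=\rho_D(\gamma k)\sum_{i\ge0}\binom{-D}{i}\Big(\frac{t-s}{1+\gamma k}\Big)^i .$$
Regard each term as the kernel of a bilinear form on $(\mathbb R^B,\|\cdot\|_D)$. Expand $(t-s)^i$, and use (8) and $|\binom{-D}i|\le1$. The $i$-th term then has norm at most $Ck^{-D}(4A/k)^i$.

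So the whole form is $\rho_D(\gamma k)(\sum g)(\sum g')$, which has norm $O(k^{-D})$, plus a form of norm $O(k^{-D-1})$. Take tensor powers, use symmetry for negative $k$, and use Cauchy–Schwarz for $|k|<8A$. For $g,g'$ supported in $B^m$ and all $k\in\mathbb Z$, we get
$$|\langle g,\theta^{\gamma k}g'\rangle_D|\le C_m\|g\|_D\|g'\|_D\times\begin{cases}(1+|k|)^{-mD}&\text{always},\\ (1+|k|)^{-mD-1}&\text{if }\sum g=0.\end{cases}\tag{10}$$
Here $\theta$ translates all arguments of a kernel.

*Step 3: chaoses $1\le m\le m_*$.* Let $J_mF=I_m(g)$ and $e=\gamma^{-1}1_{[0,\gamma)}$, so that $\|e\|_D\le C\gamma^{-D/2}$. Then
$$J_m\Pi_\gamma F=I_m(\tilde g),\qquad \tilde g=g-\Big(\sum g\Big)e^{\otimes m}.$$
We have $\sum\tilde g=0$. By (9) and (6), $\|\tilde g\|_D\le C\|g\|_X$. The second bound in (10) is summable in $k$, so (5) gives
$$\Big\|\sum_kz_k\theta^{\gamma k}J_m\Pi_\gamma F\Big\|_2^2\le C\sum_kz_k^2\,\|J_mF\|_2^2.\tag{11}$$

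*Step 4: chaoses $m>m_*$.* For $m=m_*+1$, the first bound in (10) is summable. By (5) and (6), any kernels $g_k$ supported in $(U+\gamma k)^m$, symmetric or not, satisfy
$$\Big\|\sum_kg_k\Big\|_X^2\le C\sum_k\|g_k\|_X^2.$$
This inequality persists for every larger $m$ *with the same constant*. To see this, expand the $g_k$ in their last $m-m_*-1$ variables along a common basis that is orthonormal for $\langle\cdot,\cdot\rangle_X$, and apply the inequality to each coefficient.

Thus (11) holds for all $m\ge1$ with one constant. Summing over $m$ proves (ii).

*Step 5: truncation.* Applying (5) and (10) to $e^{\otimes m}$ gives, for $|z_k|\le1$ and fixed $m\ge1$,
$$\Big\|\sum_kz_k\theta^{\gamma k}\bar X^{\diamond m}\Big\|_2^2\le C\gamma^{-mD}n\Lambda_m(n)\le C\gamma^{-mD}n^{2-D}.\tag{12}$$
Normalize $\|F\|_r=1$. Put $F'=F1_{\{|F|\le n^{1/r}\}}$ and $F''=F-F'$. Then
$$\|F'\|_2\le Cn^{1/r-1/2},\qquad \|F''\|_s\le Cn^{1/r-1/s}\quad(1\le s<r).\tag{13}$$
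We bound the terms of
$$\Pi_\gamma F-F''=\Pi_\gamma F'-EF''-\sum_{m=1}^{m_*}\frac{\mu_m(F'')}{m!}\bar X^{\diamond m}.$$
For the first, use (ii). For the second, use (13) with $s=1$. For the others, use (i), (12) and (13), with $s\in(1,r)$ chosen so that $1/s\ge1-D/2$. The result is
$$\Big\|\sum_kz_k\theta^{\gamma k}(\Pi_\gamma F-F'')\Big\|_2\le Cn^{1/r}.\tag{14}$$
Since $n\|F''\|_1\le Cn^{1/r}$, (iii) follows. ∎

*Proof of (2).* The upper bound is (12). For large $\gamma$, the spectral density of $(\theta^{\gamma k}\bar X)_k$ is at least
$$\gamma^{-1}f(\lambda/\gamma)|\hat e(\lambda/\gamma)|^2\ge c\gamma^{-D}f_D(\lambda).$$
By the Schur product theorem, $\|\mathcal H_m\|_2^2\ge c\gamma^{-mD}\sum_{k,k'<n}\rho_D(k-k')^m$. This is the lower bound. ∎

## 5. Moment bounds

In this section $y,y'$ are uniformly bounded weights supported in $B$, and $V_y(\Phi)=\sum_ty(t)\Phi(X_t)$.

**Lemma 7.** *(i) If $\Phi\in L^2$ is centred with Hermite rank at least $q$, then*
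$$\|V_y(\Phi)\|_2^2\le C\gamma\Lambda_q(\gamma)\|\Phi\|_2^2,$$
*with $C$ independent of $\Phi$ and $q$.*

*(ii) Let $R\in L^p$, $2<p\le4$, be centred with Hermite rank at least $Q=2m_*+2$. There is $L_0\geq1$ such that*
$$\Big\|\sum_{|s-t|>L_0}y(s)y'(t)R(X_s)R(X_t)\Big\|_2\le C\gamma,\qquad \|V_y(R)\|_p\le C\sqrt\gamma .$$

*Proof.* (i) The sum $\sum y(s)y(t)\rho(s-t)^i$ is at most $C\gamma\Lambda_i(\gamma)$ for $i\le m_*$, by (5). It is at most $C\gamma$ uniformly in $i>m_*$, by (4). Now sum over the Hermite expansion of $\Phi$.

(ii) Write $R_t=R(X_t)$ and fix $p_1\in(2,p)$. Choose $L_0$ so that $p_1(1+|\rho(v)|)\le p$ for $|v|>L_0$. By (H3), $\|R_sR_t\|_{p_1}\le C$ when $|s-t|>L_0$.

Suppose that $|t_1-t_2|>L_0$ and $|t_3-t_4|>L_0$, and put $\mathcal M=E\prod_{i=1}^4R_{t_i}$. By Cauchy–Schwarz, $|\mathcal M|\le C$, and the product of any three of the factors is bounded in $L^{p_1/2}$.

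Fix $i$. Write the projection of $X_{t_i}$ on the span of the other three variables as $\vartheta\xi$, with $\vartheta\ge0$ and $\xi$ standard Gaussian. By Lemma 5,
$$\vartheta\le C\max_{i'\ne i}|\rho(t_i-t_{i'})|.$$
The conditional expectation of $R_{t_i}$ given those three variables is $(M_\vartheta R)(\xi)$. Let $p_2>2$ be conjugate to $p_1/2$. If $\vartheta\sqrt{p_2-1}\le1$, then (H2) gives
$$\|M_\vartheta R\|_{p_2}\le\|M_{\vartheta\sqrt{p_2-1}}R\|_2\le C\vartheta^Q.$$
Hölder's inequality yields $|\mathcal M|\le C\vartheta^Q$. For larger $\vartheta$ this follows from $|\mathcal M|\le C$. So, for every $i$,
$$|\mathcal M|\le C\max_{i'\ne i}|\rho(t_i-t_{i'})|^Q.$$

Apply this with $i=1$, and then with an index outside the pair that attains the first maximum. Taking the geometric mean,
$$|\mathcal M|\le C\sum_{\{i,i'\}\ne\{k,k'\}}|\rho(t_i-t_{i'})|^{m_*+1}|\rho(t_k-t_{k'})|^{m_*+1},$$
where the sum is over distinct two-element subsets of $\{1,2,3,4\}$. By (4), each term sums over $B^4$ to $O(\gamma^2)$. This proves the first bound.

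The remaining part of $V_y(R)^2$ has $O(\gamma)$ terms, each bounded in $L^{p/2}$. Since $p/2\le2$, the second bound follows. ∎

A product $V(\Phi)V(\Psi)$ splits, according to residues modulo $L_1$, into $L_1^2$ products $V_y(\Phi)V_{y'}(\Psi)$. Each depends on a thin set. Thus Lemma 7, Hölder's inequality and (H1) give bounds in the norms $[\,\cdot\,]_r$. We use this without further comment.

## 6. Proof of Theorem 1

Write $G=G_0+P+R$, where $R$ collects the Hermite terms of degree at least $2m_*+2$. Then $R\in L^p$, and $P$ is zero or a polynomial of rank $q_1$. Put
$$F=V(G)^2-V(G_0)^2=V(2G_0+P)V(P)+2V(G_0+P)V(R)+V(R)^2,$$
so that $b_m=\mu_m(F)$.

By Lemma 7 and (H1), the first two products have $[\,\cdot\,]_2$ norm at most $C\gamma\sqrt{\Lambda_{q_0}(\gamma)\Lambda_{q_1}(\gamma)}$. For the second product we use $p>2$. The part of $V(R)^2$ with $|s-t|>L_0$ has norm $O(\gamma)$. What remains is
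$$\sum_{|v|\le L_0}\sum_tw(t)w(t+v)\,\theta^t\Phi_v,\qquad \Phi_v=R(X_0)R(X_v)\in L^{p/2}(\Omega).$$

If $p=4$, this too has norm $O(\gamma)$, and we put $F_2=0$. If $p<4$, put
$$F_2=\sum_{|v|\le L_0}\sum_tw(t)w(t+v)\,\theta^t\Pi_1\Phi_v .$$
Each $\Phi_v-\Pi_1\Phi_v$ is a fixed polynomial in $X_0$, so these differences contribute $O(\gamma)$ to the norm. In both cases,
$$[F-F_2]_2\le C\sqrt\varepsilon\,\gamma^{2-q_0D},\qquad \mu_m(F_2)=0\quad(0\le m\le m_*).\tag{15}$$

The expansion therefore holds with
$$\mathcal E_1=\sum_{k<n}\theta^{\gamma k}\Pi_\gamma(F-F_2),\qquad \mathcal E_2=\sum_{k<n}\theta^{\gamma k}F_2 .$$
Proposition 6(ii) and (15) give the bound on $\mathcal E_1$. It is $o(a)$ because $u\le n^{1/2}$.

For $p<4$,
$$\mathcal E_2=\sum_{|v|\le L_0}\sum_tA_v(t)\,\theta^t\Pi_1\Phi_v,\qquad A_v(t)=\sum_{k<n}w(t-\gamma k)w(t+v-\gamma k).\tag{16}$$
Each $A_v$ is bounded and supported in an interval of length $O(N)$. Split $\Phi_v$ into a bounded part and a part of $L^{p/2}$ norm at most $\delta$. Parts (ii) and (iii) of Proposition 6, with $\gamma=1$ and $A=L_0$, give
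$$\|\mathcal E_2\|_1\le C_\delta N^{1/2}+C\delta N^{2/p}.$$
Since $\delta$ is arbitrary, the theorem follows. ∎

We record two further estimates. By (15) and Proposition 6(i),
$$|b_m|\le C\sqrt\varepsilon\,\gamma^{mD/2+2-q_0D}.\tag{17}$$
Also,
$$\|T(G_0)\|_2=O(a).\tag{18}$$
To prove (18), apply Proposition 6 to $V(G_0)^2$, whose $[\,\cdot\,]_2$ norm is $O(\gamma^{2-q_0D})$. If $q_0=1$, all its $\mu_m$ with $m\ge1$ vanish, because $\sum w=0$. If $q_0\ge2$, then $\mu_1$ vanishes by parity. In that case $D<1/2$, so $n\Lambda_m(n)\le Cn^{2-2D}$ for $m\ge2$, and (2) applies.

## 7. Proof of Theorem 2

### Part (a)

Let $\Sigma=\sum_{m=1}^{m_*}b_m\mathcal H_m/m!$. By Theorem 1,
$$\|T(G)-T(G_0)-\Sigma\|_1=o(a).$$
By (H1), (RP) is therefore equivalent to $\|\Sigma\|_2=o(a)$. By orthogonality and (2), this is (3). Note that when $q_0\ge2$, (17) makes (3) automatic for $m\ge2$.

Suppose now that $T(G_0)/a$ converges in law. Clearly (RP) gives $T(G)/a$ the same limit. Conversely, assume that the two limits agree. By (H1), the second moments of $(T(G_0)+\Sigma)/a$ and $T(G_0)/a$ have the same finite limit. To conclude that $\|\Sigma\|_2=o(a)$, it suffices to show that $E[T(G_0)\Sigma]=o(a^2)$.

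If $q_0\ge2$, the term $m=1$ vanishes by parity. The other terms are $o(a^2)$ by (17) and (18).

If $q_0=1$, only $m=2$ can contribute. Since $\Pi_\gamma V(G_0)=V(G_0)$, Proposition 6(ii) and duality give
$$\sum_{k\in\mathbb Z}\big(E[\bar X\,\theta^{\gamma k}V(G_0)]\big)^2\le C\gamma^{2-D}E\bar X^2\le C\gamma^{2-2D}.$$
Hence $0\le E[T(G_0)\mathcal H_2]\le Cn\gamma^{2-2D}$. By (17), $b_2=o(\gamma^2)$. The product is $o(n\gamma^{4-2D})=o(a^2)$. ∎

### The coefficients $b_m$

Assume $p>2$. Define
$$\omega_\gamma(v)=\frac1\gamma\sum_tw(t)w(t+v),\qquad \sigma_q=\sum_v\omega_\gamma(v)\rho(v)^q .$$
We have
$$\omega_\gamma(v)=\frac1{2\pi}\int_{-\pi\gamma}^{\pi\gamma}\gamma^{-2}|\hat w(\lambda/\gamma)|^2e^{iv\lambda/\gamma}d\lambda.$$
Since $\alpha>1$, (1) gives
$$|\omega_\gamma(v)|\le C,\qquad \omega_\gamma(v)\to\omega:=\frac1{2\pi}\int\phi^2>0,\qquad |\omega_\gamma(v)-\omega_\gamma(0)|\le \frac{C|v|}\gamma.\tag{19}$$

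Next,
$$\sigma_q\asymp\Lambda_q(\gamma)\qquad(1\le q\le m_*).\tag{20}$$
The upper bound is Lemma 7(i). For the lower bound, the periodic convolution powers of $f$ satisfy $f^{*q}(\lambda)\ge c\Lambda_q(1/|\lambda|)$ near $0$. This is clear for $q=1$. For $2\le q\le m_*$ it follows by induction, since for some small $\delta>0$,
$$f^{*q}(\lambda)\ge c\int_{2|\lambda|}^{\delta}x^{(q-1)D-1}x^{D-1}dx.$$
Now divide
$$\sigma_q=\int_{-\pi\gamma}^{\pi\gamma}\gamma^{-2}|\hat w(\lambda/\gamma)|^2f^{*q}(\lambda/\gamma)\,d\lambda$$
by $\Lambda_q(\gamma)$ and apply Fatou's lemma. This proves (20).

Put
$$\psi_v(x)=\sum_{q>m_*}\frac{c_q(x)^2}{q!}\rho(v)^q .$$
Differentiating the Gaussian density gives $c_q'(x)=c_{q+1}(x)$. Since $p>2$, the function $x\mapsto EG(X_0+x)^2$ is smooth. In particular $|c_q(x)|\le C\sqrt{q!}$ for $|x|\le1$. So the $m$-th derivative of $c_q(x)^2/q!$ is $O(q^{m/2})$ there.

For $v\ne0$ we have $|\rho(v)|\le\rho_*<1$. We may therefore differentiate termwise, and
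$$|\psi_v^{(m)}(x)|\le C_m|\rho(v)|^{m_*+1}\qquad(|x|\le1).$$
Also $\psi_0(x)=EG(X_0+x)^2-\sum_{q=0}^{m_*}c_q(x)^2/q!$ is smooth. By (4), $\kappa_m$ exists and equals $\sum_v\psi_v^{(m)}(0)$.

Because $\sum w=0$, the constant term of $G(\cdot+x)$ drops out of $V$, and
$$\gamma^{-1}EV(G(\cdot+x))^2=\sum_{q=1}^{m_*}\frac{c_q(x)^2}{q!}\sigma_q+\sum_v\omega_\gamma(v)\psi_v(x).$$
Suppose that $m=1$, or that $q_0=1$ and $m\ge1$. Then $\mu_m(V(G_0)^2)=0$, so
$$\frac{b_m}\gamma=\sum_{q=1}^{m_*}\frac{\beta_{m,q}}{q!}\sigma_q+\sum_v\omega_\gamma(v)\psi_v^{(m)}(0),\qquad \beta_{m,q}=\sum_{i=0}^m\binom mic_{q+i}c_{q+m-i}.\tag{21}$$
By (19) and dominated convergence, the sum over $v$ tends to $\omega\kappa_m$.

By (20), the $\sigma_q$ with $q\le m_*$ diverge at strictly decreasing rates. Hence there are two cases:

- If some $\beta_{m,q}$ with $1\le q\le m_*$ is nonzero, then $|b_m|\asymp\gamma\Lambda_q(\gamma)$ for the least such $q$.
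- Otherwise, $b_m/\gamma\to\omega\kappa_m$.

If $\ell=\infty$, then $b_1=0$ exactly. Indeed, $\beta_{1,q}=2c_qc_{q+1}=0$ for all $q$, so only $\psi_0'(0)=E[X_0G(X_0)^2]$ could contribute to (21). The function $xG(x)$ lies in $L^2$ and has Hermite coefficients $c_{q+1}+qc_{q-1}$. By Parseval's identity it is orthogonal to $G$.

### Parts (b) and (c) for $p>2$

Set
$$e_{m,q}=\gamma^{1-mD/2}\Lambda_q(\gamma)\sqrt{n\Lambda_m(n)}.$$
This is nonincreasing in both indices, and $e_{m,q}\asymp\gamma\Lambda_q(\gamma)\|\mathcal H_m\|_2$. Condition (C) says that $e_{1,\ell}\ll a$ if $\ell<\infty$ and, when $q_0=1$, that $e_{q_1-1,1}\ll a$ and $e_{2,q_1-1}\ll a$.

*The term $m=1$.* It vanishes if $\ell=\infty$. Otherwise (21) gives $|b_1|\|\mathcal H_1\|_2\le Ce_{1,\ell}$, with a matching lower bound if $\ell\le m_*$ or $\kappa_1\ne0$. This proves (b) and (c) for $q_0\ge2$. From now on let $q_0=1$.

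*Sufficiency for $2\le m\le m_*$.* If $m\ge q_1-1$, then $|b_m|\|\mathcal H_m\|_2\le Ce_{m,1}\le Ce_{q_1-1,1}$.

Let $m<q_1-1$. A product in $\beta_{m,q}$ that contains $c_1$ must be $c_1c_{m+1}$, which is zero. So $\beta_{m,q}\ne0$ forces $2q+m\ge2q_1$. Comparing the defining sums term by term,
$$\Lambda_q(\gamma)\le\gamma^{(m/2-1)D}\Lambda_{q_1-1}(\gamma).$$
Hence $e_{m,q}\le e_{2,q_1-1}$. The bounded last term of (21) also contributes $O(e_{2,q_1-1})$. Thus (C) implies (3). This implication did not use $N^{2/p}=O(a)$.

*Necessity.* When $m>m_*$, the condition $e_{m,q}\ll a$ is automatic. If $q_1-1\le m_*$, then $\beta_{q_1-1,1}=2c_1c_{q_1}\ne0$, so (3) gives $e_{q_1-1,1}\ll a$.

It remains to treat $e_{2,q_1-1}$ when $m_*\ge2$. If $q_1\le3$, it is at most $e_{q_1-1,1}$. If $q_1\ge4$, then
$$\beta_{2,q}=2c_qc_{q+2}+2c_{q+1}^2$$
vanishes for $1\le q<q_1-1$ and equals $2c_{q_1}^2$ at $q=q_1-1$. For nondegenerate $G$ it follows that $|b_2|\asymp\gamma\Lambda_{q_1-1}(\gamma)$. So (3) gives $e_{2,q_1-1}\ll a$. ∎

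### Part (b) for $p=2$

Write $G=P+R$, where $P$ now collects all Hermite terms of degree less than $Q$. Take $Q\ge2m_*+2$ large enough that $P$ has the same $q_0,q_1,\ell$ as $G$. Then (RP) holds for $P$, by the case $p=4$.

Put $F=V(P)V(R)$. We have $EF=0$ and
$$T(G)-T(P)=T(R)+2\sum_{k<n}\theta^{\gamma k}F.$$
By Lemma 7(i), $\|T(R)\|_1\le CN\|R\|_2^2$ with $C$ independent of $Q$. Hölder's inequality with exponents $6$ and $2$ gives $[F]_{3/2}\le C_Q\gamma\Lambda_{q_0}(\gamma)^{1/2}$.

Let $c_q^P(x)$ and $c_q^R(x)$ be the shifted coefficients of $P$ and $R$. Then
$$EF(X+x)=\gamma\sum_{1\le q<Q}c_q^P(x)c_q^R(x)\sigma_q/q!.$$
In a derivative of order $m\le m_*$ at $0$, only the terms with $q\ge Q-m>m_*$ survive, and for these $\sigma_q=O(1)$. So $\mu_m(F)=O(\gamma)$, and $\|\mu_m(F)\mathcal H_m\|_2=o(N)$ by (2). Proposition 6(iii) gives
$$\Big\|\sum_{k<n}\theta^{\gamma k}F\Big\|_1\le o(N)+C_Qn^{2/3}\gamma\Lambda_{q_0}(\gamma)^{1/2}\le o(N)+C_Qn^{-1/12}\sqrt{Na}.$$
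Since $N=O(a)$, we obtain $\limsup\|T(G)-T(P)\|_1/a\le C\|R\|_2^2$. Let $Q\to\infty$. ∎

### Part (d)

For $q_0\ge2$, criterion (3) reads
$$n^D(b_1/\gamma)^2\ll\gamma^{2-(2q_0-1)D}.\tag{22}$$
If $G$ is degenerate, the right side is $\gamma^{D\nu_c}$ and $b_1/\gamma\to0$. This proves the first claim.

If $f^*$ is constant, then $X$ is a FARIMA$(0,d,0)$ sequence and $\rho(t)\asymp(1+|t|)^{-D}$. Let $D<1/2$, choose an integer $\ell>2/D$, and put $S_q=\sum_t\rho(t)^q$. Let the nonzero coefficients of $G$ be
$$c_2=c_\ell=c_{\ell+1}=1,\qquad c_{\ell+2}=-(\ell+1)S_\ell/S_{\ell+1}.$$
Then $\nu_c=2/D-3$, and $\beta_{1,q}=0$ for $q\le m_*$. Moreover,
$$\psi_v'(0)=\frac2{\ell!}\Big(\rho(v)^\ell-\frac{S_\ell}{S_{\ell+1}}\rho(v)^{\ell+1}\Big),\qquad\text{so}\qquad \sum_v\psi_v'(0)=0.$$
By (21) and (19),
$$|b_1|=\gamma\Big|\sum_v\big(\omega_\gamma(v)-\omega_\gamma(0)\big)\psi_v'(0)\Big|\le C\sum_v|v|(1+|v|)^{-\ell D}<\infty.$$
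Thus (22) holds whenever $n\ll\gamma^{4/D-3}$. ∎

## 8. Proof of Theorem 3

Apply Theorem 1 with any exponent in $(2,p)$. Since (C) implies (3), (RP) is equivalent to $\mathcal E_2=o_P(a)$. Put $r=p/2$ and $y=N^{1/r}$. It suffices to prove
$$\|\mathcal E_2\|_1=O(y),\qquad \liminf P(\mathcal E_2>y)>0.\tag{23}$$

We use (16). For $v\ne0$, (H3) and $\rho_*<1$ show that $\Phi_v\in L^{r'}(\Omega)$ for some $r'\in(r,2)$. By Proposition 6(iii), these terms contribute $o(y)$ in $L^1$.

Since $G-R$ is a polynomial, $\Phi_0=R(X_0)^2$ has tail of order $x^{-r}$. Integrating the tail shows that the truncation of $\Phi_0$ at $y$ satisfies (13), with $N$ in place of $n$. Hence (14) applies, and
$$\mathcal E_2=\sum_tA_0(t)\,\theta^t\big(\Phi_01_{\{\Phi_0>y\}}\big)+Z+Z',\qquad \|Z\|_2\le Cy,\quad\|Z'\|_1=o(y).$$
The first sum is nonnegative and has mean $O(y)$. This gives the first half of (23).

The weights $A_0$ are nonnegative, bounded and supported on $O(N)$ points. Their sum is $N\omega_\gamma(0)\ge cN$. So $A_0\ge c_0>0$ on a set $J$ with $|J|\asymp N$.

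Fix $\tau>1$. The events $\{\theta^t\Phi_0>\tau y\}$, $t\in J$, have a common probability $\pi_N\asymp\tau^{-r}/N$. By (H3), two of them at lag $v$ have joint probability at most $\pi_N^{2/(1+|\rho(v)|)}$.

If $|\rho(v)|\le1/\log N$, this bound is at most $e^3\pi_N^2$ for large $N$. By (4), only $O((\log N)^{m_*+1})$ lags remain. Their total contribution over pairs in $J$ is
$$O\big(N^{1-2/(1+\rho_*)}(\log N)^{m_*+1}\big)=o(1).$$
By Bonferroni's inequality, the first sum exceeds $c_0\tau y$ with probability at least $c\tau^{-r}-C\tau^{-2r}-o(1)$. By Chebyshev's inequality, $P(|Z|>c_0\tau y/2)\le C\tau^{-2}$. Since $r<2$, a large fixed $\tau$ gives the second half of (23). ∎

## 9. Proof of Theorem 4

Work at one of the scales $j+i$. The quantities $u$ and $\varepsilon$ have the same order at all of them. Put
$$G_1=G-G_0,\qquad F=V(G_0)V(G_1),\qquad s=EV(G_0)^2=\gamma c_{q_0}^2\sigma_{q_0}/q_0!.$$
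By (20), $s\asymp\gamma^{2-q_0D}$. We have
$$\frac1{ns}\sum_{k<n}\theta^{\gamma k}V(G)^2=1+\eta+\frac2{ns}\sum_{k<n}\theta^{\gamma k}F+\frac1{ns}\sum_{k<n}\theta^{\gamma k}V(G_1)^2,$$
where $\eta=T(G_0)/(ns)=O_P(1/u)$ by (18). By Lemma 7(i), the last term has mean $O(\varepsilon)=o(1/u)$.

Next, $EF=0$ and $[F]_{3/2}\le Cs\sqrt\varepsilon$. Proposition 6(iii) gives
$$\frac1{ns}\sum_{k<n}\theta^{\gamma k}F=\sum_{m=1}^{m_*}\frac{\mu_m(F)}{m!\,s}\,\frac{\mathcal H_m}n+O_P\big(n^{-1/3}\sqrt\varepsilon\big).$$
The error is $o_P(1/u)$, because $\varepsilon=o(1/u)$ and $u\le n^{1/2}$.

By Proposition 6(i) and (2), the $m$-th term has $L^2$ norm $O(\sqrt{\varepsilon\Lambda_m(n)/n})$. This is $o(1/u)$ whenever $\Lambda_m(n)/n=O(1/u)$. That covers every $m$ if $q_0\ge2$, and every $m$ with $mD\ge1/2$ if $q_0=1$.

It remains to treat $q_0=1$ and $mD<1/2$. We show that these terms are, up to a negligible error, the same at every scale. Here
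$$EF(X+x)=\gamma\sigma_1c_1\big(c_1(x)-c_1\big),$$
so $\mu_m(F)/s=c_{m+1}/c_1$ exactly. Proposition 6(ii), applied to $\gamma^{-1}\sum_{0\le t<\gamma}H_m(X_t)$, gives
$$\Big\|\frac{\mathcal H_m}n-\frac1{n\gamma}\sum_{0\le t<n\gamma}H_m(X_t)\Big\|_2\le Cn^{-1/2}\gamma^{-mD/2}=o(1/u).$$
Since $n\gamma=N+O(\gamma)$, replacing $n\gamma$ by $N$ costs $O(1/n)$ in $L^2$.

Define
$$\Xi=\sum_{1\le m<1/(2D)}\frac{2c_{m+1}}{m!\,c_1}\cdot\frac1N\sum_{0\le t<N}H_m(X_t)\quad\text{if }q_0=1,$$
and $\Xi=0$ otherwise. This variable does not depend on the scale, and $\Xi=o_P(1)$. At every scale $j+i$, the ratio of the uncentred scalograms of $G$ and $G_0$ is
$$1+\frac{\Xi+o_P(1/u)}{1+\eta}=1+\Xi+o_P(1/u).$$
Therefore
$$\hat d-\tilde d=\Big(\sum_i\alpha_i\Big)\log(1+\Xi)+o_P(1/u)=o_P(1/u).\qquad∎$$
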